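\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\X{\mathcal{X}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Distortion of groups of intermediate growth]{A short proof that groups of intermediate growth can have arbitrarily bad distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Erschler showed that, as soon as a sequence of finite
  groups with boundedly many generators does not imbed coarsely in a
  metric space, some groups of subexponential growth have arbitrarily
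  bad distortion in that space. We give a short proof from first
  principles, growth estimate included. The groups are explicit
  permutation groups, and are residually finite.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a finitely generated group, with word norm $\|\cdot\|$ and
metric $\dist(g,g')=\|g^{-1}g'\|$, and let $\X$ be a non-empty metric
space. Following Gromov~\cite[\S7.E]{gromov}, one measures the quality
of a map $W\to\X$ by how far apart it keeps distant points.

\begin{definition}\label{def:main}
  The \emph{distortion} of a Lipschitz map $\Phi\colon W\to\X$ is
  \[\rho_\Phi(t)=\inf\{\dist(\Phi(g),\Phi(g')):\dist(g,g')\ge t\}.\]
  It is \emph{worse than} a function $\rho$ if $\rho_\Phi(t)<\rho(t)$
  for all sufficiently large $t$.

  A sequence $(G_i)_{i\in\N}$ of groups with word metrics \emph{does
    not imbed coarsely} in $\X$ if for every $L$ there is a constant
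  $M(L)$ with the following property: given $L$-Lipschitz maps
  $(\Phi_i\colon G_i\to\X)_{i\in\N}$ and $t\in\R$, one can find $i$
  and $g,g'\in G_i$ such that $\dist(g,g')\ge t$ and
  $\dist(\Phi_i(g),\Phi_i(g'))\le M(L)$.
\end{definition}

The second notion is~\cite[Definition~7.1]{be:distortion}, with the
Lipschitz constant made explicit. There it is written for $L=1$, and
then applied for all $L$ with $M(L)=LM(1)$. In a normed space the
difference is only a rescaling. In a general metric space all $L$ must
be allowed, since otherwise the theorem below is false; see
Remark~\ref{rem:scaling}.

We give a new proof of the following result.

\begin{maintheorem}[Bartholdi--Erschler~\cite{be:distortion}]\label{thm:main}
  Suppose that a sequence $(G_i)_{i\in\N}$ of $r$-generated finite
  groups does not imbed coarsely in $\X$, and let
  $\rho\colon\R_+\to\R_+$ be increasing and unbounded. Then there is a
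  finitely generated group $W$ of subexponential growth, containing
  $G_i$ for infinitely many $i$, all of whose Lipschitz maps to $\X$
  have distortion worse than $\rho$.
\end{maintheorem}

\begin{maincorollary}[\cite{be:distortion}]\label{cor:main}
  Let $\X$ be a B-convex Banach space, for instance a Hilbert space,
  and let $\rho$ be increasing and unbounded. Then there is a finitely
  generated group of subexponential growth all of whose Lipschitz maps
  to $\X$ have distortion worse than $\rho$.
\end{maincorollary}

The idea of forcing bad distortion by means of finite subgroups is due
to Arzhantseva, Dru\c tu and Sapir~\cite{ads}, and Olshanskii and
Osin~\cite{oo} obtained amenable examples. To reach subexponential
growth, Bartholdi and Erschler use their theorem on the growth of
permutational wreath products~\cite{be:permutational} and their
imbedding construction~\cite{be:imbeddings}; see also the
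notes~\cite{bartholdi:notes}. That route needs rectifiable, spreading
and locally stabilizing sequences in a Schreier graph, a limit of
marked groups with inductively chosen parameters, a bi-Lipschitz
imbedding in a derived subgroup, and finally a product of two
interlaced groups. The present proof needs none of these, and quotes
no earlier theorem. It gives a weaker lower bound on the metric of the
finite subgroups than~\cite[\S6]{be:distortion}, a square root instead
of a linear function, which makes no difference to
Theorem~\ref{thm:main}.

Most of the ingredients are known. Attaching finite groups to the
levels of the tree on which Grigorchuk's group~\cite{grigorchuk} acts
goes back to Erschler~\cite{erschler} and Kassabov and Pak~\cite{kp}.
The groups of \S\ref{ss:W} are essentially the diagonal products
studied by Zheng~\cite[\S8]{zheng}, who obtains far finer growth
estimates; Brieussel and Zheng~\cite{bz} prescribe distortion with
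analogous groups over $\Z$, which have exponential growth. Our growth
estimate is Grigorchuk's contraction argument, with weights on the
generators as introduced by Bartholdi~\cite{bartholdi:growth}. The
function $i\mapsto s^i$ in \S\ref{ss:involutions}, and the use of
supports that meet in a single point in \S\ref{ss:inW}, come from
B.\,H.~and H.~Neumann~\cite{nn}, and both appear
in~\cite{be:distortion}. What we add is Lemma~\ref{lem:involutions},
which fits an arbitrary finite group into this setting, and the
observation that Theorem~\ref{thm:main} then follows directly.

\section{Sketch of the proof}
We attach a finite set $\Omega_n$ to each vertex of level $n$ of the
binary tree, and let two fixed finite groups $A$ and $C$ act on the
sets attached to two sibling vertices. Together with Grigorchuk's
group they generate a group $W$. In \S\ref{ss:W} we show that $W$ has
subexponential growth \emph{whatever} the sets $\Omega_n$ are: the
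elements of $A$ and $C$ can be given weight zero in the contraction
argument.

In \S\ref{ss:involutions} we write the generators of a finite group as
short words in $A$ and $C$ that become trivial when $A$ and $C$
commute. In \S\ref{ss:inW} we conjugate $C$ so that it meets $A$ at
level $n$ and nowhere else; these words then generate a copy of the
finite group in $W$.

The Lipschitz constant of this copy is at most $18\cdot3^n$. All these
bounds are known before any finite group is selected, so in
\S\ref{ss:inMS} it only remains to choose, for each $n$ separately, a
sufficiently bad $G_i$.

\section{A family of groups of subexponential growth}\label{ss:W}
All actions are on the right. Grigorchuk's automorphisms $a,b,c,d$ of
the tree of finite binary words fix the empty word, and are defined by
\begin{align*}
  (0v)a&=1v, & (0v)b&=0(va), & (0v)c&=0(va), & (0v)d&=0v,\\
  (1v)a&=0v, & (1v)b&=1(vc), & (1v)c&=1(vd), & (1v)d&=1(vb).
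\end{align*}
By induction on the length of words, $V=\{1,b,c,d\}$ is a Klein
four-group, and it fixes the vertices
\[x_n=1^n,\qquad y_n=1^{n-1}0\qquad(n\ge1).\]

Fix finite groups $A$ and $C$. Let $\Omega=(\Omega_1,\Omega_2,\dots)$
be a sequence of non-empty finite sets, each with an action of the
free product $A*C$, and put
\[Y=\bigsqcup_{n\ge1}\{0,1\}^n\times\Omega_n.\]
For $v\in\{0,1\}^n$, we call $\{v\}\times\Omega_n$ the \emph{fibre}
over $v$. Let $a,b,c,d$ act on $Y$ through the first coordinate. Let
$\alpha\in A$ and $\gamma\in C$ act by
\[(x_n,\omega)\alpha=(x_n,\omega\alpha),\qquad
  (y_n,\omega)\gamma=(y_n,\omega\gamma)\qquad\text{for all }n\ge1,\]
each fixing all other points. The actions of $V$, $A$ and $C$ on $Y$
commute, so the finite group $B=V\times A\times C$ acts on $Y$. We
define $W(\Omega)$ as the group of permutations of $Y$ generated by
$\{a\}\cup B$, and give it the corresponding word norm. Its orbits are
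finite, so it is residually finite.

\begin{proposition}\label{prop:growth}
  For every $\Omega$, the group $W(\Omega)$ has subexponential growth.
\end{proposition}
\begin{proof}
  Give the letter $a$ weight $3$, and give a letter $\beta\in B$
  weight $3,2,1,0$ according as its $V$-coordinate is $b,c,d,1$. Let
  $|g|$ be the least total weight of a word representing
  $g\in W(\Omega)$. Merging two adjacent letters of $B$ does not
  increase the weight, so the minimum is attained by a word
  \begin{equation}\label{eq:word}
    \beta_0\,a\,\beta_1\,a\cdots a\,\beta_\ell,\qquad
    \beta_i\in B\text{ possibly trivial},\quad\ell\le|g|/3.
  \end{equation}
  Let $N_\Omega(R)$ be the number of $g$ with $|g|\le R$, and put
  \[\lambda=\sup_\Omega\,\limsup_{R\to\infty}N_\Omega(R)^{1/R},\]
  the supremum being over all sequences $\Omega$. Counting the
  words~\eqref{eq:word} gives $1\le\lambda\le\#B$. Since
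  $|g|\le3\|g\|$, it suffices to prove $\lambda=1$.

  Fix $\Omega$, and let $Y'$ be the set associated with the shifted
  sequence $\Omega'=(\Omega_2,\Omega_3,\dots)$. Then $Y$ is the
  disjoint union of the finite set $F=\{0,1\}\times\Omega_1$ and of
  two copies $0Y'$ and $1Y'$ of $Y'$, obtained by prefixing a letter
  to the first coordinate. The generator $a$ exchanges the two
  copies. A generator $\beta=(\sigma,\alpha,\gamma)$ preserves them,
  and acts on them as follows:
  \[\begin{array}{l|cccc}
    \sigma & b & c & d & 1\\ \hline
    \text{action on }0Y' & a & a & 1 & 1\\
    \text{action on }1Y' & (c,\alpha,\gamma) & (d,\alpha,\gamma)
      & (b,\alpha,\gamma) & (1,\alpha,\gamma)\\
    \text{sum of their weights} & 5 & 4 & 3 & 0\\
    \text{weight of the word }a\beta & 6 & 5 & 4 & 3
  \end{array}\]
  Thus $g\in W(\Omega)$ is determined by its restriction to $F$, which
  tells whether it exchanges the copies, and by the elements
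  $g_0,g_1\in W(\Omega')$ by which it maps $0Y'$ and $1Y'$ to their
  images. Each $\beta_i$ in~\eqref{eq:word} contributes one of its two
  actions to $g_0$ and the other to $g_1$. Comparing the last two rows
  of the table, we get
  \[|g_0|+|g_1|\le\tfrac56(|g|+3).\]

  Take $\mu>\lambda$, and $K$ such that $N_{\Omega'}(R)\le K\mu^R$ for
  all $R\ge0$. Summing over the integer values $R_0,R_1$ of
  $|g_0|,|g_1|$,
  \[N_\Omega(R)\le(\#F)!\sum_{R_0+R_1\le\frac56(R+3)}K^2\mu^{R_0+R_1}
    \le(\#F)!\,K^2(R+4)^2\mu^{\frac56(R+3)}.\]
  Hence $\limsup N_\Omega(R)^{1/R}\le\mu^{5/6}$. As $\Omega$ and
  $\mu>\lambda$ were arbitrary, $\lambda\le\lambda^{5/6}$, so
  $\lambda=1$.
\end{proof}

\section{Writing a finite group in terms of involutions}\label{ss:involutions}
Fix $r$, and put $k=r+2$. From now on $A=(\Z/2\Z)^k$, with basis
$\alpha_0,\dots,\alpha_{r+1}$, and $C=\langle\tau\rangle$ is cyclic of
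order $k$.

\begin{lemma}\label{lem:involutions}
  For every finite group $G=\langle s_1,\dots,s_r\rangle$ there are a
  finite set $Z$ with an action of $A*C$, a point $o\in Z$, and a
  homomorphism $\iota\colon G\to\operatorname{Sym}(Z)$, such that
  \begin{enumerate}
  \item each $\iota(s_j)$ is the action of a word of length at most
    $18$ over $A\cup C$ whose image in $A\times C$ is trivial;
  \item if a word of length $\ell$ over $A\cup C$ sends $o$ to
    $o\,\iota(g)$, then $\|g\|\le\ell^2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $m=\#G$ and $s_0=1$. The permutations $u_0,\dots,u_{r+1}$ of
  $G\times\Z/m\Z$ given by
  \[(z,i)u_j=(zs_j^i,-i)\quad(0\le j\le r),\qquad(z,i)u_{r+1}=(z,1-i)\]
  all have square $1$. For $1\le j\le r$, the product $u_ju_0u_{r+1}$
  sends $(z,i)$ to $(zs_j^i,1-i)$, so
  \begin{equation}\label{eq:square}
    (z,i)(u_ju_0u_{r+1})^2=(zs_j,i).
  \end{equation}

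  Let $Z=G\times\Z/m\Z\times\Z/k\Z$, viewed as $k$ sheets indexed by
  the last coordinate, and let $o=(1,0,0)$. Let $\tau$ add $1$ to the
  last coordinate. Let $\alpha_p$ act as $u_p$ on sheet $p$ and
  trivially on the other sheets. Let $\iota(g)$ act on sheet $0$ by
  $(z,i)\mapsto(zg,i)$ and trivially on the other sheets.

  The three-letter word $f_p=\tau^p\alpha_p\tau^{-p}$ acts as $u_p$ on
  sheet $0$ and trivially elsewhere. By~\eqref{eq:square}, the word
  $(f_jf_0f_{r+1})^2$ acts as $\iota(s_j)$. Its image in $A\times C$
  is $(\alpha_j\alpha_0\alpha_{r+1})^2=1$. This proves~(1).

  Write $|i|$ for the distance from $i$ to $0$ in the cycle
  $\Z/m\Z$. Applied to a point $(z,i,p)$, a letter of $A\cup C$
  increases $|i|$ by at most $1$ and $\|z\|$ by at most $|i|$. After
  $\ell$ letters, starting from $o$, we therefore have
  $\|z\|\le0+1+\dots+(\ell-1)\le\ell^2$. This proves~(2).
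\end{proof}

\section{Imbedding finite groups in $W$}\label{ss:inW}
\begin{lemma}\label{lem:fibre}
  Let $w$ be a word of length $\ell$ over $A\cup C$ with trivial image
  in $A\times C$, and let $n\ge1$. The permutation of $Y$ that acts as
  $w$ on the fibre over $x_n$, and trivially elsewhere, belongs to
  $W(\Omega)$ and has norm at most $3^n\ell$.
\end{lemma}
\begin{proof}
  Put $h_1=a$, and obtain $h_{n+1}$ from $h_n$ by Lysionok's
  substitution~\cite{lysionok} $a\mapsto aca$, $b\mapsto d$,
  $c\mapsto b$, $d\mapsto c$. The defining formulas give
  $(1v)h_{n+1}=1(vh_n)$. By induction, $h=h_n$ exchanges $x_n$ and
  $y_n$, and has length at most $3^{n-1}$.

  We claim that $y_mh\ne x_m$ for $m\ne n$. If $m<n$, then $h$ fixes
  $x_m$, which is a common prefix of $x_n$ and $y_n$. If $m>n$, then
  $y_m$ begins with $x_n$, so $y_mh$ begins with $y_n$, whereas $x_m$
  does not.

  Replace each letter $\gamma\in C$ of $w$ by $h^{-1}\gamma h$, which
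  has length at most $3^n$, and evaluate the result in $W(\Omega)$.
  The group $A$ acts only on the fibres over the $x_m$, and $h^{-1}Ch$
  only on the fibres over the $y_mh$. Over $x_n=y_nh$ both act, and
  our element acts as $w$. On any other fibre at most one of them
  acts, by the claim; there the action of $A*C$ factors through
  $A\times C$, and our element acts trivially.
\end{proof}

\begin{proposition}\label{prop:imbed}
  For every sequence $(H_n)_{n\ge1}$ of $r$-generated finite groups,
  there are a finitely generated group $W$ of subexponential growth
  and injective homomorphisms $\Psi_n\colon H_n\to W$ such that
  \[\sqrt{\|g\|}\le\|\Psi_n(g)\|\le18\cdot3^n\,\|g\|
    \qquad\text{for all }n\ge1,\ g\in H_n.\]
\end{proposition}
\begin{proof}
  Let $(\Omega_n,o_n,\iota_n)$ be given by Lemma~\ref{lem:involutions}
  for $H_n$. The group $W=W(\Omega)$ has subexponential growth by
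  Proposition~\ref{prop:growth}. Let $\Psi_n(g)$ act as $\iota_n(g)$
  on the fibre over $x_n$, and trivially elsewhere. By
  Lemmas~\ref{lem:involutions}(1) and~\ref{lem:fibre}, the
  homomorphism $\Psi_n$ sends each generator of $H_n$ to an element of
  $W$ of norm at most $18\cdot3^n$. This gives the upper bound.

  A generator of $W$ changes the second coordinate of a point of $Y$
  by at most one letter of $A\cup C$. Following the point $(x_n,o_n)$
  along a shortest word for $\Psi_n(g)$, we obtain a word over
  $A\cup C$, of length at most $\|\Psi_n(g)\|$, that sends $o_n$ to
  $o_n\iota_n(g)$. Lemma~\ref{lem:involutions}(2) gives the lower
  bound, and hence injectivity.
\end{proof}

\section{Distortion in metric spaces}\label{ss:inMS}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $M_n=M(4^n)$, and choose $0<t_1<t_2<\cdots$ tending to infinity
  with $\rho(t_n)>M_{n+1}$. For each $n$ there is an index $i(n)$ such
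  that every $4^n$-Lipschitz map $G_{i(n)}\to\X$ sends some two points
  at distance at least $t_n^2$ to points at distance at most
  $M_n$. Otherwise, choosing an exceptional map for each $i$ would
  contradict Definition~\ref{def:main}. Let $W$ and $\Psi_n$ be given
  by Proposition~\ref{prop:imbed} for $H_n=G_{i(n)}$.

  Each index $i$ is chosen only finitely often: a fixed map $G_i\to\X$
  is $4^n$-Lipschitz for large $n$, and $i=i(n)$ then forces
  $t_n^2\le\operatorname{diam}G_i$. So $W$ contains $G_i$ for
  infinitely many $i$.

  Let $\Phi\colon W\to\X$ be Lipschitz. For all large $n$, the map
  $\Phi\circ\Psi_n$ is $4^n$-Lipschitz, so it sends some $g,g'$ with
  $\dist(g,g')\ge t_n^2$ to points at distance at most $M_n$. Since
  $\dist(\Psi_n(g),\Psi_n(g'))\ge t_n$, we have
  $\rho_\Phi(t_n)\le M_n$. For all large $n$ and all
  $t\in[t_{n-1},t_n]$, it follows that
  \[\rho_\Phi(t)\le\rho_\Phi(t_n)\le M_n<\rho(t_{n-1})\le\rho(t).\qedhere\]
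\end{proof}

Since the $\Psi_n$ are injective, the same proof applies if only
injective maps are considered in the hypothesis and the conclusion;
one may then assume that $\X$ is infinite.

\begin{remark}\label{rem:scaling}
  This remark is not needed for the proof. It shows that, for general
  $\X$, the case $L=1$ of Definition~\ref{def:main} alone does not
  imply the conclusion of Theorem~\ref{thm:main}, even for
  $1$-Lipschitz maps.

  Free groups being residually finite, there are $2$-generated finite
  groups $G_i$ whose ball of radius $i$ has at least $3^i$
  elements. Consider any group $W$ of subexponential growth with a
  finite generating set. Choose $i_W$ such that its balls of radius
  $i\ge i_W$ have at most $(3/2)^i$ elements, and $D_W\ge1$ bounding
  the diameters of the $G_i$ with $i<i_W$. Give $W$ the metric
  $\dist'=\min\{\dist,1+\dist/D_W\}$. Let $\X$ be the disjoint union
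  of these spaces, one for each isomorphism class of marked group,
  with points $x,y$ of different pieces at distance
  $\dist'(x,1)+2+\dist'(1,y)$.

  A $1$-Lipschitz map $G_i\to\X$ lands in a single piece $W$, and is
  $1$-Lipschitz for the word metric of $W$. If $i<i_W$, its image has
  diameter at most $2$ in $\X$. If $i\ge i_W$, some point has at least
  $2^i$ preimages. In both cases a set of at least $2^i$ points has an
  image of diameter at most $2$, and the diameter of such a set tends
  to infinity with $i$. So the condition for $L=1$ holds, with
  $M(1)=2$. Yet for every $W$ the inclusion $W\to\X$ is $1$-Lipschitz
  with distortion at least $t/D_W$, which is not worse than $\sqrt t$.
\end{remark}

\section{B-convex Banach spaces}
A Banach space is \emph{B-convex} if it has type $>1$. For
Corollary~\ref{cor:main} we use, as in~\cite[\S8]{be:distortion}, the
expanders constructed by Lafforgue.

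\begin{proposition}[{\cite[Corollaire~0.5]{lafforgue}}]\label{prop:lafforgue}
  There are $r\in\N$ and $r$-generated finite groups $G_i$, with
  $\#G_i\to\infty$, with the following property. For every B-convex
  Banach space $\X$ there is a constant $K>0$ such that, for all $i$
  and all $1$-Lipschitz maps $\Phi\colon G_i\to\X$ of mean zero, the
  mean of $\|\Phi\|^2$ is at most $K$.\qed
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  By Proposition~\ref{prop:lafforgue} and Markov's inequality, an
  $L$-Lipschitz map $G_i\to\X$ sends at least half of $G_i$ into a
  ball of radius $L\sqrt{2K}$. The diameter of such a half tends to
  infinity with $i$, because the Cayley graphs have degree at most
  $2r$. Thus Definition~\ref{def:main} holds with $M(L)=2L\sqrt{2K}$,
  and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
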